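\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Descent beyond flatness]{Equivalences of comodule categories\\ and descent beyond flatness}
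\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module-morphism from a $B$-coring $\cD$ to an $A$-coring $\cC$ induces a push-out functor on comodules. Brzezi\'nski, El Kaoutit and G\'omez-Torrecillas determined when this functor is an equivalence, provided both corings are flat. We remove the flatness of $\cC$ by means of a transfinite weakening of flatness, termed \emph{eventual flatness}, which is tested on a single module. In particular, the effective descent morphisms for modules over arbitrary non-commutative rings are characterised. We also determine the bimodules along which the comodules of every coring descend. For finite rings and corings our criterion is an algorithm. Without the flatness of $\cD$ a categorical criterion is given, and it is shown that no algorithmic one exists, even for a fixed pair of finite base rings.
\end{abstract}

\maketitle
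{\small\tableofcontents}

\section{Introduction}

\subsection{Motivation and overview}
This paper is concerned with the question of when a change of base ring preserves the category of comodules of a coring.

Let $\cD$ be a $B$-coring and $\cC$ an $A$-coring. A module-morphism $\bSi=(\Sigma,\sigma)$ in the sense of \cite{BEG} induces a push-out functor $-\ot_B\Sigma:\cM^\cD\to\cM^\cC$. Assume that ${}_B\cD$ is flat. By \cite[Theorem 5.2]{BEG}, ${}_A\cC$ is flat and the push-out functor is an equivalence if and only if $\sigma$ is bijective and $\cD\ot_B\Sigma$ is a faithfully coflat left $\cD$-comodule. This leaves out the equivalences for which $\cC$ is not flat. Already for $\cD=B$, $\Sigma=A$ and $\cC=A\ot_BA$, to find them is to find the ring maps $B\to A$ of effective descent for modules.

For commutative rings these are the pure maps, by a theorem of Olivier and of Joyal and Tierney (cf.\ \cite{Mes:mon}). For non-commutative rings, put $S=\End_{-A}(\Sigma)$. Purity of $B\to S$ as a map of left $B$-modules is equivalent to the comparison functor being full and faithful \cite[Proposition 2.3]{CDV}. It gives effective descent if $B$ is central in $S$ \cite[Section 2]{CDV} or is a separable algebra \cite{Mes:ext}. Besides faithful flatness, the general sufficient condition known to us is that the map of character modules $S^+\to B^+$ be a split epimorphism of bimodules \cite{JT,Mes:mon,CDV}. The general question is recorded as not fully answered in \cite{Mes:ext}. The necessary and sufficient conditions in \cite[Theorem 1.7]{Gom} and, for bicategories, in \cite{GV} are forms of Beck's theorem: they require an equaliser to be preserved for each $\cC$-comodule.

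We give a criterion in which the $\cC$-comodules need not be known. Put $\Lambda=\cD\ot_B\Sigma$. The failure of ${}_B\Lambda$ to be flat is measured by a submodule $\tau^0$ of $\Lambda^+\ot_B\Lambda$. The coaction cuts it down to a descending chain $\tau^0\supseteq\tau^1\supseteq\cdots$, indexed by ordinals. We call $\bSi$ \emph{eventually flat} if this chain reaches zero, and the first index at which it does so is the \emph{height}. Our main result, Theorem~\ref{thm.main}, states that for flat ${}_B\cD$ and arbitrary $\cC$,
\begin{quote}
\emph{the push-out functor is an equivalence if and only if $\sigma$ is bijective, $\bSi$ is eventually flat, and $M\ot_B\Sigma\neq0$ for all non-zero $M\in\cM^\cD$.}
\end{quote}
The case of height $0$ is \cite[Theorem 5.2]{BEG}. The splitting of $S^+\to B^+$ forces the height to be at most $1$.

In Section~\ref{sec.descent} we apply this to descent. We find the exact conditions on $\Sigma$ under which the descent theorem \cite[Corollary 5.3]{BEG} holds for all flat corings, and for all corings. For finite-dimensional algebras we obtain a criterion without iteration. We also show that every finite height occurs, and that effective descent, unlike purity, is not a first-order property of ring maps.

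One would like to remove the flatness of $\cD$ too. Proposition~\ref{prop.general} does so at the price of an adjointness condition. Section~\ref{sec.undec} shows that such a price must be paid. For non-flat $\cD$ the conditions of the main theorem remain necessary but are no longer sufficient. Moreover, for finite rings and corings the problem is decidable when $\cD$ is flat, and undecidable in general.

\subsection{Notation and preliminaries}
Algebras are associative and unital over a commutative ring $k$. We write $\cM_A$ for right $A$-modules, $\cM^\cC$ for right $\cC$-comodules and $\varrho^X$ for the coaction of $X$. An object and its identity map have the same symbol. Cokernels in $\cM^\cC$ are computed in $\cM_A$. If ${}_A\cC$ is flat, the same holds for kernels, and $\cM^\cC$ is Abelian. Our general reference is \cite{BW}.

Fix an injective cogenerator of $\cM_k$, and let $V^+$ be the module of $k$-linear maps from $V$ to it. Thus $V^+$ may be taken to be $\Hom_{\mathbb Z}(V,\mathbb Q/\mathbb Z)$ or, over a field, the dual vector space.

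Throughout, $\Sigma$ is a $(B,A)$-bimodule, finitely generated and projective over $A$, with right dual $\Sigma^*$ and dual basis $\{e_i,e_i^*\}$. We identify $S=\End_{-A}(\Sigma)$ with $\Sigma\ot_A\Sigma^*$. The following constructions come from \cite[Sections 3 and 4]{BEG}. For a $B$-coring $\cD$, the bimodule $\Sigma[\cD]=\Sigma^*\ot_B\cD\ot_B\Sigma$ is an $A$-coring, with
\begin{align*}
\Delta(s^*\ot d\ot s)&=\sum s^*\ot d_{(1)}\ot e_i\ot e_i^*\ot d_{(2)}\ot s,\\
\eps(s^*\ot d\ot s)&=s^*(\eps_\cD(d)s).
\end{align*}
A \emph{module-morphism} from $\cD$ to $\cC$ is a pair $\bSi=(\Sigma,\sigma)$, where $\sigma:\Sigma[\cD]\to\cC$ is an $A$-coring map. Its \emph{push-out functor} $F=\bSi_\circ:\cM^\cD\to\cM^\cC$ sends $M$ to $M\ot_B\Sigma$, with the coaction
\begin{equation}\label{eq.coaction}
m\ot s\longmapsto\sum m_{(0)}\ot e_i\ot\sigma(e_i^*\ot m_{(1)}\ot s).
\end{equation}
We put $\Lambda=F\cD=\cD\ot_B\Sigma$. Then $Y\ot_B\Lambda=F(Y\ot_B\cD)$ is a $\cC$-comodule, functorially in $Y\in\cM_B$.

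The composite of $F$ with the forgetful functor to $\cM_A$ has the right adjoint
\[
G=-\ot_A\Sigma^*\ot_B\cD,
\]
with the counit $V\ot\eps_{\Sigma[\cD]}:FGV\to V$ \cite[Remark 3.2]{BEG}. If ${}_B\cD$ is flat, then $F$ itself has a right adjoint, the \emph{pull-back functor} $\bSi^\circ X=X\Box_\cC(\Sigma^*\ot_B\cD)$ \cite[Theorem 4.7]{BEG}. The inclusion $\iota_X:\bSi^\circ X\to GX$ is colinear, and the counit is
\begin{equation}\label{eq.counit}
\psi_X=(X\ot\eps_{\Sigma[\cD]})\circ F\iota_X:F\bSi^\circ X\longrightarrow X.
\end{equation}
When $\sigma$ is bijective, we use it to identify $\cC$ with $\Sigma[\cD]$. Then $FGV$ is the cofree comodule $V\ot_A\cC$, and $F$ is the Eilenberg--Moore comparison functor of $-\ot_B\Sigma:\cM^\cD\to\cM_A$.

\section{Eventually flat module-morphisms}\label{sec.flat}

Over a non-flat coring, the kernel of a surjective colinear map need not be a comodule. Such kernels are the main tool of this paper.

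\subsection{Invariant submodules}
For a right $\cC$-comodule $X$ and an $A$-submodule $Z\subseteq X$, put
\[
Z'=\ker\bigl(X\xrightarrow{\ \varrho^X\ }X\ot_A\cC\longrightarrow (X/Z)\ot_A\cC\bigr).
\]
Thus $z\in Z'$ if and only if $\varrho^X(z)$ lies in the image of $Z\ot_A\cC$. The operation $Z\mapsto Z'$ preserves inclusions, and $Z'\subseteq Z$ by the counit property. We call $Z$ \emph{invariant} if $Z'=Z$. This says that $\varrho^X$ induces a coaction on $X/Z$. Hence the invariant submodules are exactly the kernels of surjective colinear maps.

Define $Z^{(0)}=Z$, $Z^{(\alpha+1)}=(Z^{(\alpha)})'$, and take intersections at limit ordinals. The chain becomes constant, with value $Z^{(\infty)}$ say.

\begin{lemma}\label{lem.inv}
Let $Z$ be an $A$-submodule of a right $\cC$-comodule $X$.
\begin{enumerate}
\item $Z^{(\infty)}$ is the largest invariant submodule contained in $Z$.
\item If $f:X\to X_1$ is colinear and $Z_1\subseteq X_1$ is a submodule containing $f(Z)$, then $f(Z^{(\alpha)})\subseteq Z_1^{(\alpha)}$ for all $\alpha$.
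\item Colinear maps send invariant submodules onto invariant submodules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stable value is invariant. By induction, an invariant submodule contained in $Z$ is contained in every $Z^{(\alpha)}$.

(2) If $\varrho^X(z)$ lies in the image of $Z\ot_A\cC$, then $\varrho^{X_1}(f(z))=(f\ot\cC)\varrho^X(z)$ lies in the image of $Z_1\ot_A\cC$. Thus $f(Z')\subseteq Z_1'$, and the assertion follows by induction.

(3) If $Z$ is invariant, then $f(Z)=f(Z')\subseteq f(Z)'$.
\end{proof}

\subsection{The height of a module-morphism}
Let $\bSi$ be any module-morphism. Embed a right $B$-module $Y$ in an injective module $I$, and put
\[
\tau(Y)=\ker(Y\ot_B\Lambda\to I\ot_B\Lambda).
\]
This is the injective stabilisation of the tensor product (cf.\ \cite{MR}). Any map $Y\to Y_1$ extends to the chosen injective modules. Hence $\tau(Y)$ does not depend on $I$, and $\tau$ is a subfunctor of $-\ot_B\Lambda$. For the same reason,
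\begin{equation}\label{eq.tau}
\ker(j\ot\Lambda)\subseteq\tau(Y)\quad\text{for every injective $B$-linear map }j:Y\to Y_1.
\end{equation}
In particular, $\tau=0$ if and only if ${}_B\Lambda$ is flat. We now bring in the coaction of $Y\ot_B\Lambda$ and set
\[
\tau^\alpha(Y)=\tau(Y)^{(\alpha)}.
\]
By Lemma~\ref{lem.inv}(2), each $\tau^\alpha$ is a subfunctor of $-\ot_B\Lambda$.

\begin{definition}\label{def.height}
A module-morphism $\bSi$ is \emph{eventually flat} if $\tau^\alpha(\Lambda^+)=0$ for some ordinal $\alpha$. The least such $\alpha$ is the \emph{height} of $\bSi$.
\end{definition}

As in Lambek's test for flatness, the character module accounts for all modules.

\begin{lemma}\label{lem.test}
If $\tau^\alpha(\Lambda^+)=0$, then $\tau^\alpha(Y)=0$ for all $Y\in\cM_B$. Consequently, $\bSi$ is eventually flat if and only if no $\tau(Y)$ contains a non-zero invariant submodule of $Y\ot_B\Lambda$.
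\end{lemma}

\begin{proof}
Suppose that $0\ne z\in\tau^\alpha(Y)$, and choose $\chi\in(Y\ot_B\Lambda)^+$ with $\chi(z)\neq0$. Let $f:Y\to\Lambda^+$ be the $B$-linear map $y\mapsto\chi(y\ot-)$. Since $\chi$ factors through $f\ot\Lambda$, the element $(f\ot\Lambda)(z)\in\tau^\alpha(\Lambda^+)$ is non-zero. The second assertion follows by Lemma~\ref{lem.inv}(1).
\end{proof}

\begin{lemma}\label{lem.key}
Let $\bSi$ be eventually flat, and let $j:N\to M$ be an injective map of right $\cD$-comodules. Then $\ker Fj$ contains no non-zero invariant submodule. In particular:
\begin{enumerate}
\item if $Fj$ is surjective, then it is bijective;
\item if $Fj=0$, then $FN=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $F\varrho^N:FN\to N\ot_B\Lambda$ is colinear. It is injective, being split over $A$ by the counit, and it satisfies
\[
(j\ot\Lambda)\circ F\varrho^N=F\varrho^M\circ Fj.
\]
By Lemma~\ref{lem.inv}(3) and \eqref{eq.tau}, it sends an invariant $W\subseteq\ker Fj$ onto an invariant submodule contained in $\tau(N)$. Hence $W=0$ by Lemma~\ref{lem.test}. In both (1) and (2), $\ker Fj$ is itself invariant.
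\end{proof}

\section{Push-out functors that are equivalences}\label{sec.equiv}

We first derive necessary conditions, for which no flatness is needed. We then show that they are sufficient when ${}_B\cD$ is flat. By a \emph{quotient} of a comodule we mean the target of a surjective colinear map from it.

\subsection{Necessary conditions}
The first assertion below is contained in \cite[Theorem 1.7]{Gom}.

\begin{proposition}\label{prop.nec}
Let $\bSi$ be any module-morphism.
\begin{enumerate}
\item If $F$ is an equivalence, then $\sigma$ is bijective.
\item If $F$ is full and faithful and its essential image is closed under quotients, then $\bSi$ is eventually flat.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $\sigma:FGA\to\cC$ is colinear. Since it preserves counits, the composite
\[
\Hom^\cD(M,GA)\xrightarrow{F}\Hom^\cC(FM,FGA)\xrightarrow{\sigma\circ-}\Hom^\cC(FM,\cC)\simeq(FM)^*
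\]
is the adjunction bijection. So the middle map is bijective for every $M$. As $F$ is essentially surjective, the Yoneda lemma applies.

(2) Let $j:Y\to I$ be an embedding in an injective module, and let $W\subseteq\tau(Y)$ be invariant. By hypothesis, there is a colinear map $q:Y\ot_B\cD\to N$ such that $Fq$ is surjective with kernel $W$. Since $F(\coker q)=0$ and $F$ is faithful, $q$ is surjective.

The map $F(j\ot\cD)$ vanishes on $W$, so it factors colinearly through $Fq$. As $F$ is full and faithful, $j\ot\cD$ factors through $q$. Now
\[
j\circ(Y\ot\eps_\cD)=(I\ot\eps_\cD)\circ(j\ot\cD)
\]
and $j$ is injective. Hence $Y\ot\eps_\cD$ vanishes on $\ker q$, and $Y\ot\eps_\cD=h\circ q$ for a $B$-linear $h:N\to Y$. Then
\[
(h\ot\cD)\circ\varrho^N\circ q=(Y\ot\eps_\cD\ot\cD)\circ(Y\ot\Delta_\cD)
\]
is the identity. Thus $q$ is bijective and $W=0$.
\end{proof}

\subsection{The criterion for a flat source coring}
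The next theorem weakens the coflatness hypothesis under which the pull-back functor is shown to be full and faithful in \cite[Theorem 5.1]{BEG}. That the essential point is an injectivity statement is familiar from Duskin's form of Beck's theorem (cf.\ \cite[Proposition 3.1]{Mes:gro}). What is used here is that only invariant kernels have to be excluded.

\begin{theorem}\label{thm.full}
Assume that ${}_B\cD$ is flat. If $\sigma$ is bijective and $\bSi$ is eventually flat, then $\bSi^\circ$ is full and faithful.
\end{theorem}

\begin{proof}
We show that the counit $\psi_X$ is bijective for every $X\in\cM^\cC$. A colinear map into $FGX=X\ot_A\cC$ is determined by its composite with $X\ot\eps_\cC$. Hence \eqref{eq.counit} gives $\varrho^X\circ\psi_X=F\iota_X$, and so $\ker\psi_X=\ker F\iota_X$.

Suppose first that $X$ is a quotient of some $FM$. The surjection $FM\to X$ factors through $\psi_X$. Thus $\psi_X$ is surjective and its kernel is invariant. By Lemma~\ref{lem.key}, applied to $\iota_X$, this kernel is zero.

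It remains to show that every $X$ is such a quotient. Let $p:FGX\to X_1$ be the cokernel of $\varrho^X$. By the first step, $\psi_{X_1}$ is bijective. Write $p=\psi_{X_1}\circ Fq$, where $q:GX\to\bSi^\circ X_1$ is adjoint to $p$. Then $Fq$ is surjective with kernel $\varrho^X(X)$.

Since ${}_B\cD$ is flat, there is an exact sequence of $\cD$-comodules
\[
0\longrightarrow M\xrightarrow{\ i\ }GX\xrightarrow{\ q_0\ }N\longrightarrow0
\]
and an injective colinear map $j$ with $q=j\circ q_0$. The map $Fj$ is surjective, hence bijective by Lemma~\ref{lem.key}(1). By right exactness of the tensor product,
\[
Fi(FM)=\ker Fq_0=\ker Fq=\varrho^X(X).
\]
Therefore $Fi=\varrho^X\circ h$ for a surjective $A$-linear map $h:FM\to X$. Finally, $h$ is colinear, because $Fi$ and $\varrho^X$ are colinear and $\varrho^X\ot\cC$ is split injective.
\end{proof}

\begin{theorem}\label{thm.main}
Let $\bSi=(\Sigma,\sigma)$ be a module-morphism from a $B$-coring $\cD$, flat as a left $B$-module, to an arbitrary $A$-coring $\cC$. Then the following are equivalent:
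\begin{enumerate}
\item[(a)] the push-out functor $F:\cM^\cD\to\cM^\cC$ is an equivalence;
\item[(b)] $\sigma$ is bijective, $\bSi$ is eventually flat, and $M\ot_B\Sigma\neq0$ for every non-zero $M\in\cM^\cD$.
\end{enumerate}
It suffices to check the last condition on subcomodules of $B^+\ot_B\cD$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) This follows from Proposition~\ref{prop.nec}.

(b) $\Rightarrow$ (a) We claim that $F$ reflects isomorphisms. Suppose that $Ff$ is bijective. Then $F(\coker f)=0$, so $f$ is surjective. The inclusion $j$ of $\ker f$ satisfies $Fj=0$. Thus $F(\ker f)=0$ by Lemma~\ref{lem.key}(2), and $f$ is injective.

By Theorem~\ref{thm.full}, the counit of the adjunction $(F,\bSi^\circ)$ is invertible. By a triangular identity $F$ inverts the unit, so the unit is invertible too.

For the last assertion, note that a non-zero comodule $M$ has a non-zero $B$-linear map to $B^+$. Hence it has a non-zero colinear map to $B^+\ot_B\cD$. If $N$ is the image of this map, then $FN$ is a quotient of $FM$.
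\end{proof}

\begin{remark}\label{rem.old}
Let ${}_B\cD$ be flat and $\sigma$ bijective. The identity $Y\ot_B\Lambda=F(Y\ot_B\cD)$ and the natural embedding $FN\to N\ot_B\Lambda$ show that ${}_B\Lambda$ is flat if and only if $F$ preserves injective maps. Since $F\simeq-\Box_\cD\Lambda$, height $0$ means exactly that $\Lambda$ is coflat. In this case $\cC\simeq\Sigma^*\ot_B\Lambda$ is a flat left $A$-module. Conversely, if ${}_A\cC$ is flat, then $\tau(Y)$ is a subcomodule, hence invariant, and the only possible height is $0$. Thus \cite[Theorem 5.2]{BEG} is the case of height $0$ of Theorem~\ref{thm.main}.
\end{remark}

\begin{corollary}\label{cor.decide}
There is an algorithm which, given a module-morphism between finite corings over finite rings, with ${}_B\cD$ flat, decides whether $F$ is an equivalence.
\end{corollary}

\begin{proof}
Use character groups. The finite module $\Lambda^+$ embeds in the finite injective module $(B^+)^{|\Lambda|}$. So $\tau(\Lambda^+)$ can be computed, and the chain $\tau^n(\Lambda^+)$ becomes constant after finitely many steps. It remains to inspect $\sigma$ and the finitely many subcomodules of $B^+\ot_B\cD$.
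\end{proof}

\subsection{A criterion for arbitrary corings}
For completeness we record a formal criterion that involves no flatness. It uses the co-hom construction of Morita--Takeuchi theory \cite{Tak}, \cite[Section 23]{BW}; see \cite{Zar} for related results. Recall that $\Lambda$ is \emph{$(B,\cC)$-quasi-finite} if $-\ot_B\Lambda:\cM_B\to\cM^\cC$ has a left adjoint.

\begin{proposition}\label{prop.general}
For any module-morphism, $F$ is an equivalence if and only if $\sigma$ is bijective, $F$ reflects isomorphisms, and $\Lambda$ is $(B,\cC)$-quasi-finite.
\end{proposition}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop.nec}(1), and because $-\ot_B\cD$ is right adjoint to the forgetful functor.

Conversely, let $L$ be left adjoint to $-\ot_B\Lambda$, with the unit $u$. Let $\varrho:LX\to LX\ot_B\cD$ be the unique $B$-linear map such that
\[
(\varrho\ot\Lambda)\circ u_X=(LX\ot\Delta_\cD\ot\Sigma)\circ u_X .
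\]
It is coassociative and counital, by the corresponding properties of $\Delta_\cD$ and the universal property of $u_X$. For $M\in\cM^\cD$, a $B$-linear map $h:LX\to M$ is colinear if and only if its adjoint $(h\ot\Lambda)\circ u_X$ equalises $\varrho^M\ot\Lambda$ and $M\ot\Delta_\cD\ot\Sigma$. The equaliser of this pair in $\cM^\cC$ is $F\varrho^M:FM\to M\ot_B\Lambda$, since it is a split equaliser in $\cM_A$. Hence $\widetilde LX=(LX,\varrho)$ defines a left adjoint of $F$.

Let $v$ be the unit of this adjunction. For $V\in\cM_A$, the bijection
\[
\Hom_A(F\widetilde LX,V)\simeq\Hom^\cD(\widetilde LX,GV)\simeq\Hom^\cC(X,V\ot_A\cC)\simeq\Hom_A(X,V)
\]
is composition with $v_X$. So $v$ is invertible. Then $F$ inverts the counit, which is therefore invertible.
\end{proof}

\section{Effective descent}\label{sec.descent}

We say that $\Sigma$ is \emph{of effective descent for} a $B$-coring $\cD$ if $-\ot_B\Sigma:\cM^\cD\to\cM^{\Sigma[\cD]}$ is an equivalence. For the trivial coring $\cD=B$ we just say that $\Sigma$ is \emph{of effective descent}. Eventual flatness and the height of a bimodule $\Sigma$ refer to the module-morphism from $B$ to $\Sigma^*\ot_B\Sigma$ in which $\sigma$ is the identity.

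For a ring map $B\to A$ these terms refer to $\Sigma={}_BA_A$. In this case $\tau^0(Y)=\ker(Y\ot_BA\to I\ot_BA)$, and $\sum y_i\ot a_i$ belongs to $\tau^{\alpha+1}(Y)$ if and only if
\begin{equation}\label{eq.ring}
\sum y_i\ot1\ot a_i=\sum z_l\ot c_l\quad\text{in }Y\ot_BA\ot_BA,
\end{equation}
for some $z_l\in\tau^\alpha(Y)$ and $c_l\in A$.

\subsection{Descent of modules and of comodules}
We use Beck's theorem \cite[Section 3.3]{BarWel} in the following form. A left adjoint is comonadic if and only if it reflects isomorphisms, and every parallel pair whose image has a split equaliser has an equaliser which it preserves.

\begin{theorem}\label{thm.descent}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Sigma$ is of effective descent;
\item[(b)] $\Sigma$ is eventually flat, and $J\Sigma\neq\Sigma$ for every maximal right ideal $J$ of $B$;
\item[(c)] $\Sigma$ is of effective descent for every $B$-coring that is flat as a left $B$-module.
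\end{enumerate}
Furthermore, $\Sigma$ is of effective descent for all $B$-corings if and only if these conditions hold and the canonical map
\begin{equation}\label{eq.bipure}
Y\ot_BN\longrightarrow Y\ot_BS\ot_BN
\end{equation}
is injective for all right $B$-modules $Y$ and all $B$-bimodules $N$.
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b) Condition (b) is necessary by Theorem~\ref{thm.main}. Assume (b), and suppose that $M\ne0$ and $M\ot_B\Sigma=0$. By Lemma~\ref{lem.key}(2), $N\ot_B\Sigma=0$ for a non-zero cyclic submodule $N\subseteq M$. A simple quotient $B/J$ of $N$ then gives $J\Sigma=\Sigma$, a contradiction. So Theorem~\ref{thm.main} yields (a).

Clearly (c) implies (a). Assume (a), let $\cD$ be a $B$-coring, and suppose either that ${}_B\cD$ is flat or that the maps \eqref{eq.bipure} are injective. We apply Beck's theorem to $-\ot_B\Sigma:\cM^\cD\to\cM_A$, which reflects isomorphisms by (a). Let $f,g:M\to M_1$ be colinear maps whose images have a split equaliser, and put $K=\ker(f-g)$ in $\cM_B$. By (a) and Beck's theorem, that split equaliser is $K\ot_B\Sigma$. We claim that
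\begin{equation}\label{eq.exact}
0\longrightarrow K\ot_BN\longrightarrow M\ot_BN\longrightarrow M_1\ot_BN
\end{equation}
is exact for $N=\cD$ and for $N=\cD\ot_B\cD$.

This is clear if ${}_B\cD$ is flat. In the other case, note that \eqref{eq.exact} is exact with $S\ot_BN$ in place of $N$, because $-\ot_A\Sigma^*\ot_BN$ preserves split equalisers. The injectivity of \eqref{eq.bipure} for $Y=K$ gives exactness on the left. An element of the kernel of $(f-g)\ot N$ has image zero in $(M/K)\ot_BS\ot_BN$, hence in $(M/K)\ot_BN$. This gives exactness in the middle.

By the claim, $\varrho^M$ restricts to a coaction on $K$, and every colinear map to $M$ with image in $K$ is colinear as a map to $K$. So $K$ is the equaliser of $f$ and $g$ in $\cM^\cD$, and it is preserved. This proves (c), and also the sufficiency in the last assertion.

Finally, suppose that $\Sigma$ is of effective descent for all corings. Let $\cD=B\oplus N$, where $1\in B$ is grouplike and
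\[
\Delta(n)=1\ot n+n\ot1,\qquad\eps(n)=0\qquad(n\in N).
\]
Each $w\in Y\ot_BN$ defines a comodule $M_w=B\oplus Y$ with the coaction $(b,y)\mapsto(b,y)\ot1+wb$. If $w$ is in the kernel of \eqref{eq.bipure}, then $FM_w=FM_0$ by \eqref{eq.coaction}. Hence there is a colinear map $h:M_w\to M_0$ such that $h\ot\Sigma$ is the identity. By (a), $-\ot_B\Sigma$ is faithful on $\cM_B$. So $h$ is the identity, and $w=0$.
\end{proof}

\begin{example}\label{ex.matrix}
Let $k$ be a field, and embed $B=k[x]/(x^2)$ in $A=M_2(k)$ by $x\mapsto e_{12}$. Then $A$ is free over $B$ on both sides. Since $1=xe_{21}+e_{21}x$, the map \eqref{eq.bipure} is zero for $Y=N=k$. Thus the flatness of $\cD$ cannot be omitted from \cite[Corollary 5.3]{BEG}.
\end{example}

The sufficient condition of \cite{JT,Mes:mon,CDV} fits into this picture as follows (see also the bicategorical Joyal--Tierney theorem of \cite{GV}).

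\begin{proposition}\label{prop.one}
If $S^+\to B^+$ is a split epimorphism of $B$-bimodules, then $\Sigma$ has height at most $1$ and is of effective descent for all $B$-corings.
\end{proposition}

\begin{proof}
Applying $\Hom_{-B}(Y,-)$ to a section gives a left $B$-linear section $s_Y$ of $(Y\ot_BS)^+\to Y^+$, natural in $Y$. Thus $Y\to Y\ot_BS$ is a pure monomorphism. In particular, \eqref{eq.bipure} is injective, and $Y\ot_B\Sigma\neq0$ for $Y\neq0$.

Let $j:Y\to I$ be an embedding in an injective module, and put $Z=\ker(j\ot S)=\tau(Y)\ot_A\Sigma^*$. Any $\chi\in Y^+$ extends to some $\tilde\chi\in I^+$, and $s_Y(\chi)=s_I(\tilde\chi)\circ(j\ot S)$ vanishes on $Z$. Hence $s_Y$ is also a section of the dual of $\kappa:Y\to(Y\ot_BS)/Z$, so $\kappa$ is a pure monomorphism. By \eqref{eq.coaction}, $\tau^1(Y)=\ker(\kappa\ot_B\Sigma)=0$. Now apply Theorem~\ref{thm.descent}.
\end{proof}

\subsection{Finite-dimensional algebras}
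For finite-dimensional algebras the iteration can be replaced by one condition for each indecomposable summand.

\begin{theorem}\label{thm.fd}
A map $B\to A$ of finite-dimensional algebras over a field is of effective descent if and only if the following two conditions hold.
\begin{enumerate}
\item $JA\neq A$ for every maximal right ideal $J$ of $B$.
\item For every indecomposable non-projective direct summand $N$ of ${}_BA$, there is a left $B$-linear map $f:A\ot_BA\to N$ such that $f(1\ot-):A\to N$ is a split epimorphism, while none of the maps $f(-\ot a)$, $a\in A$, is a split epimorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.descent}, it suffices to show that (2) is equivalent to eventual flatness. We use vector space duals. For a finite-dimensional left $B$-module $N$, the dual of $N^+\ot_BA$ is $\Hom_{B-}(A,N)$. Let $Z\subseteq N^+\ot_BA$ be an $A$-submodule with annihilator $U=Z^\perp$. Dualising the map whose kernel is $Z'$, we find that $(Z')^\perp$ equals
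\[
\partial U=\{f(1\ot-)\mid f\in\Hom_{B-}(A\ot_BA,N),\ f(-\ot a)\in U\text{ for all }a\in A\}.
\]
A projective cover of $N$ dualises to an embedding of $N^+$ in an injective module. Hence $\tau(N^+)^\perp$ consists of the maps that factor through a projective module.

Let $\Gamma=\Hom_{B-}(A,A)$, with composition as the product. If $N$ is an indecomposable summand of ${}_BA$, then $\Hom_{B-}(A,N)$ is an indecomposable projective right $\Gamma$-module, and all of them arise in this way. Its generators are the split epimorphisms, so the remaining maps form its unique maximal submodule $U_N$. Since $\Gamma$ contains the right multiplications, $U_N=Z_N^\perp$ for a non-zero $A$-submodule $Z_N$. Condition (2) says that $\partial U_N\not\subseteq U_N$ for non-projective $N$, that is, that $Z_N$ is not invariant.

If $N$ is not projective, no split epimorphism onto $N$ factors through a projective module. Thus $Z_N\subseteq\tau(N^+)$, and eventual flatness implies (2).

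Conversely, let $U\subseteq\Gamma$ be the annihilator of $\tau(A^+)^{(\infty)}$, so that $\partial U=U$. For $g\in U$ and $h\in\Gamma$, the map $f(a\ot a')=g(ah(a'))$ shows that $g\circ h\in\partial U$. Hence $U$ is a right ideal.

Suppose that $U\neq\Gamma$. A simple submodule of $\Gamma/U$ is the image of a map
\[
\Hom_{B-}(A,N)\longrightarrow\Gamma/U,\qquad h\longmapsto g\circ h+U,
\]
for some indecomposable summand $N$ and some left $B$-linear $g:N\to A$. The kernel of this map is $U_N$. The module $N$ is not projective, since $U$ contains all maps that factor through a projective module. From $g\circ U_N\subseteq U$ we get $g\circ\partial U_N\subseteq\partial U=U$. Therefore $\partial U_N\subseteq U_N$, and (2) fails.
\end{proof}

\subsection{Extensions of prescribed height}
Let $k$ be a field, $n\geq1$, and $B_n=k[x]/(x^{n+1})$. The indecomposable finite-dimensional $B_n$-modules are $L_1,\dots,L_{n+1}$, where $L_m$ has a basis $v_1,\dots,v_m$ with $xv_1=0$ and $xv_i=v_{i-1}$ for $i>1$. The action of $x$ defines an algebra map
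\[
B_n\longrightarrow A_n=\prod_{m=2}^{n+1}\{a\in\End_k(L_m)\mid av_1\in kv_1\}.
\]

\begin{proposition}\label{prop.heights}
With this notation:
\begin{enumerate}
\item $B_n\to A_n$ is of effective descent and has height exactly $n$;
\item no non-principal ultraproduct of the maps $B_n\to A_n$ is of effective descent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $B=B_n$ and $A=A_n$. We show by induction on $j\le n$ that $Y\ot f$ vanishes on $\tau^j(Y)$ for every left $B$-linear $f:A\to L_m$ with $m\geq n+1-j$. For $j=0$ this holds because $L_{n+1}$ is free.

For the inductive step, only $m=n-j$ needs attention. View $L_m\simeq L_{m+1}/kv_1$ as a left $A$-module. Take $z=\sum y_i\ot a_i\in\tau^{j+1}(Y)$, and apply $y\ot a\ot a'\mapsto y\ot af(a')$ to \eqref{eq.ring}. This gives
\[
(Y\ot f)(z)=\sum_l(Y\ot f_l)(z_l),\qquad f_l(a)=af(c_l).
\]
Each $f_l$ is left $A$-linear, so it lifts to $L_{m+1}$. The sum therefore vanishes by the inductive hypothesis. Since ${}_BA$ is a finite direct sum of modules $L_m$, we conclude that $\tau^n=0$. As $x$ is nilpotent, $xA\ne A$, and Theorem~\ref{thm.descent} gives effective descent.

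For the lower bound, embed $Y=B/xB$ in the injective module $B$ by $\bar1\mapsto x^n$. For $r\geq1$, let $W_r$ be the image of $\{a\in A\mid x^ra=0\}$ in $A/xA=Y\ot_BA$. Then $\tau(Y)=W_n$. Define $p_r,q_r\in A$ on each $L_m$ as follows. The map $p_r$ is the coordinate projection onto the span of the $v_i$ with $i\le r+1$. The map $q_r$ sends $v_i$ to $v_{i+r}$ if $2\le i\le m-r$, and to zero otherwise. Then
\begin{equation}\label{eq.pq}
x^{r+1}p_r=0,\qquad 1=p_r+q_rx^r .
\end{equation}
If $x^ra=0$, it follows that $\bar1\ot a=\bar p_r\ot a$ in $(A/xA)\ot_BA$. Thus $W_r\subseteq W_{r+1}'$, and so $W_1\subseteq\tau^{n-1}(Y)$. The coordinate projection $e\in A$ onto $kv_1$ satisfies $xe=0$. It is not in $xA$, since every element of $xA$ kills $v_1$. Hence $W_1\neq0$.

(2) Let $B\to A$ be the ultraproduct. It inherits elements $x,e,p_r,q_r$ with the above properties. Define $W_r\subseteq A/xA$ as before. By \eqref{eq.pq}, $W=\bigcup_rW_r$ is a non-zero invariant submodule. Let $y\in B$ be the class of $(x^n)_n$. Its annihilator is $xB$, so $\bar1\mapsto y$ defines an injective map $j:B/xB\to B$. Since $y\in Bx^r$ for all $r$, we have $W\subseteq\ker(j\ot A)\subseteq\tau(B/xB)$. So $B\to A$ is not eventually flat.
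\end{proof}

\begin{remark}
By Proposition~\ref{prop.one}, for $n\ge2$ the map $B_n\to A_n$ satisfies neither of the two general sufficient conditions recalled in the introduction. By (2) and \L o\'s's theorem, no set of first-order sentences about ring maps characterises effective descent. For commutative rings, in contrast, purity is such a characterisation. We do not know which infinite ordinals occur as heights.
\end{remark}

\section{Non-flat source corings}\label{sec.undec}

In this section we show that neither Theorem~\ref{thm.main} nor Corollary~\ref{cor.decide} extends to arbitrary $\cD$. Here $k$ is a field, and all functors are $k$-linear.

\subsection{Comodules as functors}
Let $R$ and $A$ be finite-dimensional algebras, and let $P$ be a finite-dimensional $(R,A)$-bimodule that is projective over $A$. Let $\cE(P)$ be the full category of left $R$-modules isomorphic to direct summands of the modules $P\ot_AV$, with $V$ finite-dimensional. Let $\cF(P)$ be the category of functors $\Phi:\cE(P)\to\cM_k$ for which the canonical map
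\begin{equation}\label{eq.can}
\Phi(P)\ot_AV\longrightarrow\Phi(P\ot_AV)
\end{equation}
is bijective for all such $V$. Write $\nu_N:N\to P\ot_AP^*\ot_RN$ for the map that inserts the dual basis. The next lemma is a version of the description of Eilenberg--Moore objects by functors on the Kleisli category (cf.\ \cite{Str}).

\begin{lemma}\label{lem.functors}
Let $\cC=P^*\ot_RP$. The assignment $\Phi\mapsto\Phi(P)$, with the coaction given by $\Phi(\nu_P)$ and \eqref{eq.can}, is an equivalence $\cF(P)\to\cM^\cC$.
\end{lemma}

\begin{proof}
The comodule axioms for $\Phi(P)$ follow by applying $\Phi$ to those for $P$. For $X\in\cM^\cC$, put $\Phi_X(N)=X\Box_\cC(P^*\ot_RN)$. If $N=P\ot_AV$, then $P^*\ot_RN=\cC\ot_AV$ is cofree, so
\[
\varrho^X\ot V:X\ot_AV\longrightarrow\Phi_X(P\ot_AV)
\]
is bijective. Thus $\Phi_X\in\cF(P)$, and $\Phi_X(P)\simeq X$ as comodules, by coassociativity.

Conversely, take $\Phi\in\cF(P)$ and put $X=\Phi(P)$. The natural map $\Phi(\nu_N):\Phi(N)\to X\ot_AP^*\ot_RN$ has its image in $\Phi_X(N)$, because
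\[
(\nu_P\ot P^*\ot N)\circ\nu_N=(P\ot P^*\ot\nu_N)\circ\nu_N.
\]
For $N=P\ot_AV$ it is the bijection $\varrho^X\ot V$ above. Hence it is bijective for direct summands of these modules too, and $\Phi\simeq\Phi_X$ naturally in $\Phi$.
\end{proof}

From now on, $A$ is the algebra of upper triangular $2\times2$ matrices. To an exact sequence of finite-dimensional left $R$-modules
\[
\xi:\quad0\longrightarrow V_1\xrightarrow{\ i\ }V_2\longrightarrow V_3\longrightarrow0
\]
we associate the $(R,A)$-bimodule $P_\xi=V_1\oplus V_2$. The idempotents $e_{11},e_{22}$ act as the projections, and $(v_1,v_2)e_{12}=(0,i(v_1))$. It is projective over $A$, since $i$ is injective.

The indecomposable finite-dimensional left $A$-modules are the three terms of
\[
0\longrightarrow Ae_{11}\longrightarrow Ae_{22}\longrightarrow Ae_{22}/ke_{12}\longrightarrow0,
\]
and $P_\xi\ot_A-$ turns this sequence into $\xi$. The map \eqref{eq.can} is always bijective for the two projective terms. Hence $\cE(P_\xi)$ consists of the summands of finite direct sums of $V_1,V_2,V_3$, and
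\begin{equation}\label{eq.rightexact}
\Phi\in\cF(P_\xi)\iff\Phi V_1\to\Phi V_2\to\Phi V_3\to0\ \text{ is exact.}
\end{equation}

\subsection{Corings associated to finitely presented algebras}
Let $E_d$ be the space of polynomials of degree at most $d$ in $k\langle x_1,\dots,x_n\rangle$. Call a presentation $\Pi=k\langle x_1,\dots,x_n\rangle/(U)$ \emph{reduced} if $n\geq1$ and $U\subseteq E_2$ is a subspace with $U\cap E_1=0$. The algebra $\Pi$ may be zero. The first step of the following proof is a variant of the construction by which Neeman, Ranicki and Schofield \cite[Section 1]{NRS} realise finitely presented algebras as universal localisations.

\begin{theorem}\label{thm.encode}
Let $B=A\times A$, and let $\Sigma=A$ be a $(B,A)$-bimodule via the first projection. From a reduced presentation of an algebra $\Pi$ one can construct, by linear algebra, a finite-dimensional $B$-coring $\cD$ such that $F:\cM^\cD\to\cM^{\Sigma[\cD]}$ has the following properties.
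\begin{enumerate}
\item $F$ is full and faithful, and condition (b) of Theorem~\ref{thm.main} holds.
\item $F$ is an equivalence if and only if $\Pi=0$.
\item If $\Pi$ has no non-zero finite-dimensional modules, then every finite-dimensional $\Sigma[\cD]$-comodule is in the essential image of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\cH$ be the linear category with objects $1,2,3$, with $\cH(i,i)=k$ and $\cH(i,j)=0$ for $i>j$, and with
\[
\cH(1,2)=\cH(2,3)=E_1,\qquad\cH(1,3)=E_2/U.
\]
Composition is multiplication of polynomials. For $p\in E_1$, write $p_{12}$ and $p_{23}$ for the two corresponding morphisms. Put $a=1_{12}$, $b=1_{23}$ and $c=(x_1)_{12}$.

Suppose that a functor $\Psi:\cH\to\cM_k$ inverts $a$ and $b$, and put $\theta(p)=\Psi(a)^{-1}\Psi(p_{12})$. From $p_{23}\circ a=b\circ p_{12}$ we obtain
\[
\Psi(b\circ a)^{-1}\Psi(pq+U)=\theta(p)\theta(q)\qquad(p,q\in E_1).
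\]
Thus $\theta$ makes $\Psi(1)$ a left $\Pi$-module. Conversely, a left $\Pi$-module $V$ gives such a functor, with all three values equal to $V$.

\emph{Step 2.} Let $H=\bigoplus_{i,j}\cH(i,j)$ be the algebra of $\cH$, with a basis $h_1,\dots,h_s$. Let $H_i=\bigoplus_j\cH(j,i)$ be its representable right modules. Let $R$ be the hereditary algebra whose left modules are the representations of the quiver with two vertices and $s+1$ parallel arrows. Let $N_i$ be the representation with $H_i$ at both vertices, in which the first arrow acts as the identity and the others act as $h_1,\dots,h_s$. Then
\[
\Hom_R(N_i,N_j)=\Hom_H(H_i,H_j)=\cH(i,j).
\]
Moreover, $\Hom_R(N_i,R)=0$. Otherwise $N_i$ would have a non-zero projective summand, as $R$ is hereditary. But the first arrow is bijective on every summand of $N_i$, whereas the indecomposable projective modules have the dimension vectors $(0,1)$ and $(1,s+1)$.

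Since $1,x_1$ are linearly independent and $E_1\to E_2/U$ is injective, the maps
\begin{align*}
u=a\oplus b&:N_1\oplus N_2\longrightarrow N_2\oplus N_3,\\
u'=(a,c)\oplus b&:(N_1\oplus N_1)\oplus N_2\longrightarrow N_2\oplus N_3
\end{align*}
are injective. Put $N'=N_2\oplus N_3$, and choose a surjection $\pi:Q\to N'$ from a finitely generated free module. If $w:N\to N'$ is either $u$ or $u'$, form the exact sequence
\[
\xi_w:\quad0\longrightarrow Q_w\longrightarrow N\oplus Q\xrightarrow{(w,\pi)}N'\longrightarrow0.
\]
As $w$ is injective, $Q_w$ embeds in $Q$ and is projective. Write $P_w=P_{\xi_w}$. Both $\cE(P_u)$ and $\cE(P_{u'})$ equal the category $\cE$ of summands of finite direct sums of $R,N_1,N_2,N_3$.

Consider the $(R,B)$-bimodule $P=P_u\oplus P_{u'}$, where each factor of $B$ acts on its own summand, and put
\[
\cD=P^*\ot_RP.
\]
For $e=(1,0)\in B$ we have $\Sigma[\cD]=e\cD e=P_u^*\ot_RP_u$. Furthermore $FM=Me$, with the corresponding component of $\varrho^M$ as the coaction. Hence Lemma~\ref{lem.functors} identifies $F$ with the inclusion of full subcategories
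\[
\cF(P)=\cF(P_u)\cap\cF(P_{u'})\ \subseteq\ \cF(P_u).
\]

\emph{Step 3.} For a functor $\Phi:\cE\to\cM_k$, put $\Theta=\Phi(R)\ot_R-$. Let $\Phi_1$ and $\Phi_0$ be the kernel and the cokernel of the canonical map $\mu:\Theta\to\Phi$. Note that $\mu$ is bijective on projective modules. Consider the commutative diagram
\[
\begin{array}{ccccc}
\Theta Q_w&\longrightarrow&\Theta N&\xrightarrow{\ \mu\ }&\Phi N\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
\Theta Q&\longrightarrow&\Theta N'&\xrightarrow{\ \mu\ }&\Phi N',
\end{array}
\]
whose left square comes from $\xi_w$, with one sign changed. That square is cocartesian, since $\Theta$ is right exact. By \eqref{eq.rightexact}, $\Phi\in\cF(P_w)$ if and only if the outer rectangle is cocartesian, hence if and only if the right square is. The homology sequence of the total complex of the right square now gives
\[
\Phi\in\cF(P_w)\iff\Phi_0(w)\text{ is bijective and }\Phi_1(w)\text{ is surjective.}
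\]

Let $\Phi\in\cF(P_u)$. Then $\Phi_0$ inverts $a$ and $b$, so $\Phi_0(N_1)$ is a $\Pi$-module by Step 1. The map $u$ is the restriction of $u'$ to a direct summand with complement $N_1$. Hence $\Phi_1(u')$ is surjective, and $\Phi_0(u')$ is bijective exactly when $\Phi_0(N_1)=0$. Thus
\begin{equation}\label{eq.image}
\cF(P)=\{\Phi\in\cF(P_u)\mid\Phi_0(N_1)=0\}.
\end{equation}

\emph{Step 4.} The module $N_1$ is a summand of ${}_RP_u$. So a surjection of comodules $\Phi(P_u)\to\widetilde\Phi(P_u)$ induces a surjection $\Phi_0(N_1)\to\widetilde\Phi_0(N_1)$. By \eqref{eq.image}, the essential image of $F$ is closed under quotients, and Proposition~\ref{prop.nec}(2) gives (1). Similarly, if $\Phi(P_u)$ is finite-dimensional, then so is the $\Pi$-module $\Phi_0(N_1)$. This gives (3).

If $\Pi=0$, then $F$ is an equivalence by \eqref{eq.image}. Otherwise, take a non-zero $\Pi$-module $V$ and the associated functor $\Psi$ on $\cH$. No non-zero map $N_i\to N_j$ factors through a projective module. Hence the quotient of $\cE$ by the maps that so factor is equivalent to the additive closure of $\cH$. So $\Psi$ extends to a functor $\Phi$ on $\cE$ with $\Phi(R)=0$. Then $\Phi_1=0$ and $\Phi_0=\Phi$. Thus $\Phi\in\cF(P_u)$, while $\Phi_0(N_1)=V\neq0$. This proves (2).
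\end{proof}

\begin{example}
The presentation with four generators and the relations
\[
x_1x_2=1,\qquad x_3x_4=1,\qquad x_1x_4=0
\]
is reduced. An isomorphism $V\simeq V\oplus V$ makes an infinite-dimensional space $V$ a module. On a finite-dimensional module $x_1$ is invertible, so $x_4=0$ and the module is zero. For the associated coring, condition (b) of Theorem~\ref{thm.main} holds and all finite-dimensional comodules descend, but $F$ is not an equivalence.
\end{example}

\begin{corollary}\label{cor.undec}
Let $k$ be a finite field, and let $A$, $B$, $\Sigma$ be as in Theorem~\ref{thm.encode}. There is no algorithm which, given a finite $B$-coring $\cD$, decides whether $-\ot_B\Sigma:\cM^\cD\to\cM^{\Sigma[\cD]}$ is an equivalence.
\end{corollary}

\begin{proof}
We first show that such an algorithm would decide whether a finitely presented algebra is zero. By introducing generators for subwords, we may assume that the relations span a subspace $U\subseteq E_2$. A non-zero element of $U\cap E_1$ either is a constant, in which case the algebra is zero, or allows us to eliminate a generator without raising degrees. After finitely many steps we have the answer or $U\cap E_1=0$. In the latter case the algebra is $k$ if no generators are left. Otherwise the presentation is reduced, and Theorem~\ref{thm.encode}(2) applies.

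The undecidability of this problem is standard, and we recall the argument. By the Novikov--Boone theorem \cite{Boo}, there is a finitely presented group $\mathsf G$ with an unsolvable word problem. For a word $w$, let $\Pi_w$ be obtained from $k\mathsf G$ by adjoining non-commuting generators $y,z$ and the relation $y(w-1)z=1$. If $w=1$ in $\mathsf G$, then $\Pi_w=0$. If $w\neq1$, then $w-1$ has infinite rank on the countable-dimensional space $(k\mathsf G)^{(\mathbb N)}$. The relation can therefore be satisfied by linear operators $y,z$ on this space, and $\Pi_w\neq0$.
\end{proof}

\begin{remark}
For the corings of Theorem~\ref{thm.encode}, the first two conditions of Proposition~\ref{prop.general} always hold. Hence quasi-finiteness cannot be replaced there by any condition that is decidable for finite rings and corings. When ${}_B\cD$ is flat, eventual flatness is such a replacement.
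\end{remark}

\end{document}
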